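\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem-non}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title[The probabilistic travelling salesman constant]{The probabilistic travelling salesman constant in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the probabilistic travelling salesman problem, a tour through $n$ uniform points of $[0,1]^d$ is fixed in advance. Each point then needs a visit with probability $p$, and the other points are skipped. The least expected length is asymptotic to $\alpha_d(p)(pn)^{1-1/d}$, and the value of this constant has been unknown since Jaillet introduced the model in 1985. We determine it to leading order in high dimension: uniformly in $p$, we have $\alpha_d(p)\sim\rho(p)\sqrt{d/2\pi e}$, where $\rho(p)$ is the value of an explicit convex program. The factor $\rho(p)$ is the limiting price of fixing the order in advance, and it grows from $1$ at $p=1$ to $\sqrt2$ as $p\to0$. For small $p$ we also give a lower bound in each fixed dimension. In the plane it raises the known bound from $0.6421$ to $8/(3\pi)=0.8488\ldots$, the known upper bound being $0.9212$.
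\end{abstract}

\maketitle

\section{Introduction}

We begin with the classical constant of the random travelling salesman problem, and then define its analogue for a salesman who must order his customers before he learns which of them need him. The classical cost involves only consecutive points of the tour. The new cost involves points at every lag, so it depends on the way the tour folds.

Section~\ref{sec:high} states the main result, a variational formula for the constant in high dimension. Section~\ref{sec:fixed} gives bounds in each fixed dimension when visits are rare. Section~\ref{sec:appli} draws consequences for two standard heuristics, and Section~\ref{sec:proofs} contains the proofs of the theorems. The variational problem is estimated in Appendix~\ref{app}.

\subsection{The Beardwood--Halton--Hammersley constant}

Let $d\ge2$, let $X_1,X_2,\ldots$ be independent and uniform in $[0,1]^d$, and put $\cX_n=\{X_1,\ldots,X_n\}$. Beardwood, Halton and Hammersley \cite{BHH} proved that the shortest tour through $\cX_n$ has length $(\beta_d+o(1))n^{1-1/d}$ almost surely. None of the constants $\beta_d$ is known. In the plane, simulations give $\beta_2\approx0.7124$, and Dong and Cao \cite{DC} recently proved that $0.6421\le\beta_2\le0.8810$.

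More is known in high dimension. Write $\omega_d$ for the volume of the unit ball, and set
\[
r_d=\omega_d^{-1/d},\qquad \sigma_d=\sqrt{d/(2\pi e)}.
\]
Stirling's formula gives $\sigma_d\le r_d\le\sigma_d(1+O(\frac{\log d}{d}))$. Rhee \cite{Rhee} proved the following conjecture of Bertsimas and van Ryzin \cite{BvR}.

\begin{theorem-non}
As $d\to\infty$, we have $\beta_d\sim\sigma_d$.
\end{theorem-non}

We will also need a crude form of Few's deterministic bound \cite{Few}: for $N\ge N_0(d)$,
\begin{equation}\label{eq:few}
\text{any $N$ points of $[0,1]^d$ lie on a tour of length at most } 9r_dN^{1-1/d}.
\end{equation}
Indeed, cut the cube into $j^d$ equal cells with $j=\lceil N^{1/d}\rceil$, list the cells so that consecutive ones share a face, and visit the points cell by cell. The length is at most $N\sqrt d/j+j^{d-1}+\sqrt d$. For large $N$ this is at most $2\sqrt d\,N^{1-1/d}$, and $2\sqrt d\le9\sigma_d$.

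\subsection{Definition of the a priori constant}

Fix $p\in(0,1]$ and write $q=1-p$. A \emph{tour} of a finite set $\cX\subset\R^d$ is an ordering $\tau=(x_0,\ldots,x_{n-1})$ of its points, with indices read modulo $n$. Each point is \emph{active} independently with probability $p$. Let $A_p(\tau)$ be the expected length, for the given points, of the closed polygon that visits the active ones in the order $\tau$. This polygon steps from $x_i$ to $x_{i+k}$ when both are active and the points between them are not. This gives Jaillet's formula \cite{J85,J88}
\begin{equation}\label{eq:jaillet}
A_p(\tau)=\sum_{k=1}^{n-1}p^2q^{k-1}D_k(\tau),
\qquad D_k(\tau):=\sum_{i=0}^{n-1}|x_{i+k}-x_i|.
\end{equation}
The \emph{probabilistic}, or \emph{a priori}, travelling salesman problem asks for $A_p(\cX):=\min_\tau A_p(\tau)$. The following facts are standard; the planar limit is due to Jaillet \cite{J85,J93}.

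\begin{proposition}\label{prop:limit}
There is a constant $\alpha_d(p)$ such that $A_p(\cX_n)/(pn)^{1-1/d}\to\alpha_d(p)$ almost surely and in $L^1$. It is non-increasing in $p$, and $\alpha_d(1)=\beta_d$.
\end{proposition}

\begin{proof}
The functional $A_p$ is translation invariant, homogeneous of degree one, and non-decreasing under the addition of points. Cut the unit cube into $j^d$ equal cells $Q_i$ and concatenate optimal tours of the cells in the order used for \eqref{eq:few}. This shows that $A_p(\cX)\le\sum_iA_p(\cX\cap Q_i)+C_dj^{d-1}$. Moreover $A_p(\cX_n)/n^{1-1/d}$ is bounded, by \eqref{eq:few}. Steele's theorem on subadditive Euclidean functionals \cite{Steele} gives almost sure convergence to a constant under these hypotheses, and convergence in $L^1$ follows.

If $p<p'$, we may select the active points by keeping each point with probability $p/p'$, and then with probability $p'$. Re-ordering after the first stage can only help, so $\E A_p(\cX_n)\ge\E A_{p'}(\cX_T)$, where $T$ is an independent binomial variable with parameters $n$ and $p/p'$. Hence $\alpha_d(p)\ge\alpha_d(p')$.
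\end{proof}

We put $\alpha_d(0)=\lim_{p\downarrow0}\alpha_d(p)$. A salesman who re-optimizes after seeing the active set travels about $\beta_d(pn)^{1-1/d}$, so the ratio $\alpha_d(p)/\beta_d$ is the price of deciding in advance.

The problem of evaluating this constant goes back to the first papers on the model, which treat the plane \cite{J85,BJO,BH,J93}. It was conjectured there that $\alpha_2(p)=\beta_2$, see \cite{BJO,BH}. The simulations of Bowler, Fink and Ball \cite{BFB} indicate instead that $\alpha_2(0)\approx0.87$. The best published numerical bounds that we know of are
\begin{equation}\label{eq:known}
0.6421\le\beta_2\le\alpha_2(p)\le0.9212 .
\end{equation}
The upper bound comes from the strip tour of \cite{BHH} (see also \cite{Stei}), whose order does not depend on the sample. In general metric spaces the work of Shmoys and Talwar \cite{ST} bounds the price by $3$, which leaves the range $[1,3]$ for its value in high dimension.

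We find this value for every $p$. We do not determine $\alpha_d(p)$ in any fixed dimension, a problem that includes the computation of $\beta_d$.

\section{High dimension: a variational formula}\label{sec:high}

\subsection{The limiting constant}

For any sequence $z=(z_i)_{i\in\Z}$ of numbers or vectors, write
\[
z_{i,k}=z_i+z_{i-1}+\cdots+z_{i-k+1}.
\]
For $h\in\ell^2(\Z)$, let $\nu_k(h)=(\sum_ih_{i,k}^2)^{1/2}$. Each $\nu_k$ is a seminorm, with $\nu_1(h)=\|h\|_2$ and
\begin{equation}\label{eq:nu}
\nu_k(h)\le k\|h\|_2,\qquad \nu_k(h)\le\sqrt k\,\|h\|_1 .
\end{equation}
Let $\cH$ be the set of real $h\in\ell^2(\Z)$ such that $h_0=1$ and $h_i=0$ for $i<0$. For non-negative weights $w=(w_k)_{k\ge1}$ with $w_1>0$ and $\sum_kkw_k<\infty$, define
\[
\Phi(w)=\inf_{h\in\cH}\sum_{k\ge1}w_k\nu_k(h).
\]
By \eqref{eq:nu}, the infimum may be restricted to finitely supported $h$. Geometric weights give the function
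\begin{equation}\label{eq:rho}
\rho(p)=\inf_{h\in\cH}\ \sum_{k\ge1}pq^{k-1}\nu_k(h)\quad(0<p\le1),\qquad \rho(0)=\sqrt2 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
We have
\[
\lim_{d\to\infty}\ \sup_{0\le p\le1}\ \Big|\frac{\alpha_d(p)}{\sqrt{d/(2\pi e)}}-\rho(p)\Big|=0 .
\]
In particular $\alpha_d(p)/\beta_d\to\rho(p)$, uniformly in $p$.
\end{theorem}

The case $p=1$ is Rhee's theorem, which the proof does not use. The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:rho}
The function $\rho$ is continuous on $[0,1]$, with $\rho(1)=1$ and
\[
1<\rho(p)\le\sqrt{2-p}\qquad\text{for }p<1 .
\]
Moreover $1.21<\rho(1/2)<1.22$.
\end{proposition}

Thus, in high dimension, deciding in advance costs between $21\%$ and $22\%$ when half of the customers are active, and about $41\%$ when few of them are.

\subsection{Distances at all lags}

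Theorem~\ref{thm:main} comes from a description of the values that $D_1,D_2,\ldots$ can take simultaneously.

\begin{theorem}\label{thm:lags}
\textup{(i)} Let $w$ be supported on $\{1,\ldots,K\}$, with $w_1>0$. For every $d\ge2$, almost surely,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1{n^{1-1/d}}\min_\tau\sum_{k=1}^Kw_kD_k(\tau)\ \ge\ \big(e(d+1)\big)^{-(2K+1)/d}\,\sigma_d\,\Phi(w),
\end{equation}
where the minimum is over the tours of $\cX_n$.

\textup{(ii)} Let $h\in\cH$ be finitely supported and let $\delta>0$. For $d\ge d_0(h,\delta)$ and $n\ge n_0(d,h,\delta)$, there is a tour $\tau_n$ of $\cX_n$ such that
\begin{equation}\label{eq:upper}
\E D_k(\tau_n)\le\sigma_dn^{1-1/d}\big(\nu_k(h)+\delta k^2\big)\qquad\text{for all }1\le k<n .
\end{equation}
\end{theorem}

\begin{remark}
The sequence $h$ has a geometric meaning. In (ii), the steps of the tour form a moving average $\sum_jh_{i-j}\xi_j$ of nearly orthogonal vectors of length about $r_dn^{-1/d}$. The condition $h_0=1$ is the normalization of innovations in Kolmogorov--Szeg\H{o} prediction theory. Here it says that each point is taken from a ball just large enough to contain many sample points, whose centre is a linear function of the earlier points. A negative $h_1$ pulls the tour back towards the place it has just left. This lengthens each step and shortens the longer jumps.
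\end{remark}

\section{Fixed dimension: rare visits}\label{sec:fixed}

The bound \eqref{eq:lower} deteriorates when many lags matter, which is the case for small $p$. A different argument covers this regime, and it works in every dimension. Let $\mu_d$ be the mean distance between two independent uniform points of the unit ball of $\R^d$.

\begin{theorem}\label{thm:small}
For every $d\ge2$,
\begin{equation}\label{eq:small}
\tfrac12\,\Gamma\big(3+\tfrac1d\big)\,\mu_d\,r_d\ \le\ \alpha_d(0)\ \le\ d^{2/d}\Big(\sqrt2+\frac2d+\frac9{d^2}\Big)r_d .
\end{equation}
Consequently $\alpha_d(0)=\sqrt{d/(\pi e)}\,\big(1+O(\frac{\log d}d)\big)$.
\end{theorem}

In the plane $\mu_2=128/(45\pi)$, $r_2=\pi^{-1/2}$ and $\Gamma(7/2)=15\sqrt\pi/8$. Together with \eqref{eq:known}, this gives
\begin{equation}\label{eq:plane}
0.8488<\frac8{3\pi}\le\alpha_2(0)\le0.9212 .
\end{equation}
The two bounds differ by less than $9\%$, and the simulated value of \cite{BFB} lies between them.

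\begin{remark}
The number $8/(3\pi)$ is $19\%$ above the simulated value of $\beta_2$, but below the proved upper bound $0.8810$. The comparison of \eqref{eq:plane} with $\beta_2$ is therefore only numerical.
\end{remark}

\section{Two applications to heuristics}\label{sec:appli}

\subsection{Application I: space-filling curves}

The heuristic of Platzman and Bartholdi \cite{PB} visits the points in the order given by a space-filling curve. Our bounds limit the performance of every method of this kind, even when the curve is tuned to the number of points.

\begin{proposition}
For each $n$, let $\prec_n$ be a measurable linear order on $[0,1]^d$ that does not depend on the sample. Let $L_n$ be the length of the tour that visits $\cX_n$ in this order. Then
\[
\liminf_{n\to\infty}\E L_n/n^{1-1/d}\ge\alpha_d(0).
\]
The right-hand side is at least $8/(3\pi)$ for $d=2$, and equals $(\sqrt2+o(1))\beta_d$ as $d\to\infty$.
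\end{proposition}

\begin{proof}
Fix $p,\eps\in(0,1)$, and use $\prec_n$ as an a priori tour for $n'=\lfloor(1-\eps)n/p\rfloor$ points. More than $n$ of them are active only with exponentially small probability. Inserting points never shortens a polygon, so $\E A_p(\cX_{n'})\le\E L_n+o(1)$. Let $n\to\infty$ and then $\eps,p\to0$. The last sentence follows from Theorems~\ref{thm:main} and~\ref{thm:small}.
\end{proof}

\subsection{Application II: the shortest tour as an a priori tour}

Another natural choice is the shortest tour $\tau_n^*$ through all of $\cX_n$. In high dimension it can lose an arbitrarily large factor, whereas the best a priori tour loses at most $\sqrt2+o(1)$.

\begin{proposition}
For every $p\in(0,1]$, almost surely,
\[
\liminf_{d\to\infty}\ \liminf_{n\to\infty}\ \frac{A_p(\tau_n^*)}{\beta_d(pn)^{1-1/d}}\ \ge\ \sum_{k\ge1}pq^{k-1}\sqrt k .
\]
The right-hand side is asymptotic to $\frac12\sqrt{\pi/p}$ as $p\to0$.
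\end{proposition}

\begin{proof}
Put $w_k=pq^{k-1}$ and apply \eqref{eq:lower} to $w'=(w_1+M,w_2,\ldots,w_K)$, with $M>1/p$. Since $D_1(\tau_n^*)\sim\beta_dn^{1-1/d}$ and $\beta_d\sim\sigma_d$, the left-hand side is at least $\Phi(w')-M$. For $h\in\cH$, let $u=(\sum_{i\ge1}h_i^2)^{1/2}$. Then $\nu_1(h)=\sqrt{1+u^2}$, and $\nu_k(h)\ge\sqrt k-ku$ by \eqref{eq:nu}. As $\sum_kkw_k=1/p$,
\[
\Phi(w')-M\ge\sum_{k\le K}w_k\sqrt k+\inf_{u\ge0}\Big(M\sqrt{1+u^2}-M-\frac up\Big).
\]
The infimum equals $\sqrt{M^2-p^{-2}}-M$. Let $M\to\infty$ and then $K\to\infty$. The last claim is the convergence of a Riemann sum to $\Gamma(3/2)$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We prove Theorem~\ref{thm:lags}, then Theorem~\ref{thm:small}, and combine them to obtain Theorem~\ref{thm:main}.

\subsection{Distances at all lags}

\subsubsection{Lower bound}

We estimate the volume of the set of cheap paths and then take a first moment over all orderings. Berger and Torri \cite[Section~5]{BT} use this scheme for last-passage percolation under a global cost constraint. Their cost is a sum over consecutive points, so the volume can be computed by induction. The lags couple our steps, and we estimate the volume by covering the set with ellipsoids.

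Extend $y=(y_1,\ldots,y_m)\in(\R^d)^m$ by zero to a sequence indexed by $\Z$, and define
\[
E_m(B)=\Big\{y\in(\R^d)^m:\ \sum_{k=1}^K\sum_{i=1}^{m+k-1}w_k|y_{i,k}|\le mB\Big\}.
\]

\begin{lemma}\label{lem:vol}
For $m\ge K$ and $B>0$,
\[
\mathrm{Vol}\big(E_m(B)\big)\le\bigg[\big(e(d+1)\big)^{2K+1}\Big(\frac B{\sigma_d\Phi(w)}\Big)^d\bigg]^m .
\]
\end{lemma}

\begin{proof}
Sums over $(i,k)$ run over the pairs in the definition of $E_m(B)$. Their number $M$ is at most $2Km$.

\smallskip\noindent\emph{Covering by ellipsoids.}
Put $\eta=mB/(dM)$. For $y\in E_m(B)$, let $b(i,k)$ be the smallest multiple of $\eta$ that is strictly larger than $w_k|y_{i,k}|$. Then
\begin{equation}\label{eq:b}
\sum_{i,k}b(i,k)\le(1+1/d)mB=\eta M(d+1),
\end{equation}
and $y$ lies in the ellipsoid
\[
\mathcal E_b=\Big\{y:\ \sum_{i,k}\frac{w_k^2|y_{i,k}|^2}{b(i,k)}\le mB\Big\}.
\]
The number of arrays of positive multiples of $\eta$ that satisfy \eqref{eq:b} is
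\begin{equation}\label{eq:count}
\binom{M(d+1)}M\le\big(e(d+1)\big)^{2Km}.
\end{equation}
Fix such an array. Let $Q$ be the matrix of the quadratic form $z\mapsto\sum_{i,k}w_k^2z_{i,k}^2/b(i,k)$ on $\R^m$. It is positive definite because $w_1>0$. Using $\omega_{md}\le(2\pi e/(md))^{md/2}$, we get
\begin{equation}\label{eq:ell}
\mathrm{Vol}(\mathcal E_b)=\omega_{md}(mB)^{md/2}(\det Q)^{-d/2}\le\big(B/\sigma_d^2\big)^{md/2}(\det Q)^{-d/2}.
\end{equation}

\smallskip\noindent\emph{The determinant.}
Write $Q^{-1}=CC^{\mathsf T}$, where $C$ is lower triangular with positive diagonal. Let $C_i=(C_i(j))_{j\in\Z}$ be the $i$-th row of $C$ extended by zero, and let $C_i=0$ for $i\notin\{1,\ldots,m\}$. Recall that $C_{i,k}=C_i+\cdots+C_{i-k+1}$. Summing the quadratic form over the columns of $C$ gives
\[
\sum_{i,k}\frac{w_k^2\|C_{i,k}\|_2^2}{b(i,k)}=\mathrm{tr}(C^{\mathsf T}QC)=m .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:b},
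\begin{equation}\label{eq:CS}
\sum_{i,k}w_k\|C_{i,k}\|_2\le m\sqrt{(1+1/d)B}.
\end{equation}

Now average $C$ along its diagonals, setting $\bar h_j=\frac1m\sum_iC_i(i-j)$. This sequence vanishes for $j<0$. The inequality between arithmetic and geometric means gives
\[
\bar h_0\ge(\det C)^{1/m}=(\det Q)^{-1/(2m)}.
\]
A shift of the summation index shows that $\bar h_{j,k}=\frac1m\sum_iC_{i,k}(i-j)$. The triangle inequality in $\ell^2$ then yields $\nu_k(\bar h)\le\frac1m\sum_i\|C_{i,k}\|_2$. Since $\bar h/\bar h_0\in\cH$, we deduce from \eqref{eq:CS} that
\[
\Phi(w)(\det Q)^{-1/(2m)}\le\Phi(w)\bar h_0\le\sum_kw_k\nu_k(\bar h)\le\sqrt{(1+1/d)B}.
\]
Inserted in \eqref{eq:ell}, this gives $\mathrm{Vol}(\mathcal E_b)\le e^{m/2}\big(B/(\sigma_d\Phi(w))\big)^{md}$. Multiplying by \eqref{eq:count} proves the lemma.
\end{proof}

To prove \eqref{eq:lower}, fix $a>0$ smaller than its right-hand side, and take $m=n-1$ and $B=an^{-1/d}$. For a fixed ordering $(x_0,\ldots,x_m)$ of the sample, the steps $y_i=x_i-x_{i-1}$ have a joint density bounded by $1$. There are $n!\le n^m$ orderings. By Lemma~\ref{lem:vol}, the probability that one of them has its steps in $E_m(B)$ is at most
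\[
\bigg[\big(e(d+1)\big)^{2K+1}\Big(\frac a{\sigma_d\Phi(w)}\Big)^d\bigg]^{n-1}.
\]
The bracket is smaller than $1$. By the Borel--Cantelli lemma, almost surely no such ordering exists for large $n$.

For $k\le i\le m$ we have $y_{i,k}=x_i-x_{i-k}$, whose length is a term of $D_k(\tau)$. The other $2(k-1)$ vectors $y_{i,k}$ have length at most $\sqrt d$. Hence, for large $n$, every tour satisfies
\[
\sum_kw_kD_k(\tau)\ge(n-1)an^{-1/d}-2\sqrt d\sum_kkw_k .
\]
This proves \eqref{eq:lower}.

\subsubsection{Upper bound}

We split nearly all of the sample into blocks whose shape is prescribed by $h$. For this we use Kahn's fractional version \cite{Kahn} of the Frankl--R\"odl--Pippenger theorem. Given weights $t(e)\ge0$ on the edges of a finite hypergraph, write $t(v)=\sum_{e\ni v}t(e)$ and $t(u,v)=\sum_{e\ni u,v}t(e)$.

\begin{theorem-non}[Kahn]
For every integer $\ell\ge2$ and every $\eta>0$ there is $\gamma>0$ with the following property. Suppose that all edges have $\ell$ vertices, that $t(v)\le1$ for all $v$, and that $t(u,v)\le\gamma$ for all $u\ne v$. Then there are at least $(1-\eta)\sum_et(e)$ pairwise disjoint edges.
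\end{theorem-non}

Fix $\eps\in(0,1)$ and an integer $m\ge2$; they will be chosen in terms of $h$ and $\delta$. Put $\eta=1/(4m)$, and let $\gamma\le\eta$ be given by Kahn's theorem for $\ell=m+1$. We take $d$ large in terms of these parameters, and then $n$ large in terms of $d$.

\smallskip\noindent\emph{Step 1: a random block.}
Let $\xi_1,\ldots,\xi_m$ be independent and uniform in the centred ball of radius $s=(1+\eps)r_dn^{-1/d}$. This ball has volume $\lambda/n$, where $\lambda=(1+\eps)^d$. Identify the cube with the torus $\R^d/\Z^d$. Let $Y_0$ be uniform on the torus and independent of the $\xi_j$, and set
\[
Y_i=Y_{i-1}+\sum_{j=1}^ih_{i-j}\xi_j,\qquad 1\le i\le m .
\]
Since $h_0=1$, and $s<1/2$ for large $n$, the conditional density of $Y_i$ given $Y_0,\ldots,Y_{i-1}$ is at most $n/\lambda$.

Let $G$ be the event that $|\langle\xi_i,\xi_j\rangle|\le\eps s^2/m$ for all $i\ne j$. We have $\E\langle\xi_i,\xi_j\rangle^2\le s^4/d$, so $G$ has probability at least $1/2$ for large $d$. On $G$, we have $|\sum_jc_j\xi_j|^2\le(1+\eps)s^2\sum_jc_j^2$ for all real $c_j$. With $s'=(1+\eps)s$, the increments of the block, read in $\R^d$, therefore satisfy
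\begin{equation}\label{eq:block}
|Y_i-Y_{i-k}|\le s'\nu_k(h),\qquad 1\le k\le i\le m .
\end{equation}

Let $\varphi$ be the density of $(Y_0,\ldots,Y_m)$ conditioned on $G$, taken to vanish outside the set of blocks that arise on $G$. For non-empty $I\subset\{0,\ldots,m\}$, let $\varphi_I$ be its marginal on the coordinates in $I$. Each $Y_i$ is uniform, with or without the conditioning. Hence
\begin{equation}\label{eq:marg}
\varphi_I=1\quad\text{if }|I|=1,\qquad\qquad \varphi_I\le2(n/\lambda)^{|I|-1}\quad\text{for all }I .
\end{equation}

\smallskip\noindent\emph{Step 2: packing blocks in the sample.}
Choose disjoint sets $V_0,\ldots,V_m\subset\{1,\ldots,n\}$ of size $N=\lfloor n/(m+1)\rfloor$. Give the edge $e=(v_0,\ldots,v_m)\in V_0\times\cdots\times V_m$ the weight
\[
t(e)=N^{-m}\varphi(X_{v_0},\ldots,X_{v_m}).
\]
Then $\E t(v)=1$ for each vertex $v$, and $\E\sum_et(e)=N$. Put $\kappa=n/(\lambda N)$ and $\theta=2^{m+1}\kappa$. For large $n$ we have $\kappa\le2(m+1)(1+\eps)^{-d}$, so both numbers are as small as we wish when $d$ is large.

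Fix $v\in V_i$ and a set $I\ni i$. At most $N^{2m+1-|I|}$ pairs of edges $e,e'$ through $v$ agree in exactly the coordinates $I$. For each such pair, $\E[t(e)t(e')]=N^{-2m}\int\varphi_I^2$. By \eqref{eq:marg}, their total contribution is at most $1$ if $I=\{i\}$, and at most $2\kappa^{|I|-1}\le2\kappa$ otherwise. Such a pair is counted once in $t(v)^2$, and $|I|-1$ times in $\sum_{u\ne v}t(u,v)^2$. Summing over the $2^m$ choices of $I$ gives
\[
\mathrm{Var}\,t(v)\le\theta,\qquad \E\sum_{u\ne v}t(u,v)^2\le m\theta .
\]
Call $v$ \emph{bad} if $t(v)>1+\gamma$, or if $t(u,v)>\gamma$ for some $u\ne v$. This has probability at most $(m+1)\theta/\gamma^2$. By the Cauchy--Schwarz inequality, for large $d$,
\[
\E\big[t(v)\mathbf 1_{\{v\text{ is bad}\}}\big]\le\gamma^{-1}\sqrt{(1+\theta)(m+1)\theta}\le\frac\eta{m+1}.
\]

Delete the edges of weight zero and the edges that contain a bad vertex. The expected weight lost is at most $\eta N$. After division by $1+\gamma$, the remaining weights satisfy the hypotheses of Kahn's theorem. We obtain disjoint blocks of sample points, each satisfying \eqref{eq:block} on the torus, and their expected number is at least
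\[
(1-\eta)^2N/(1+\gamma)\ge(1-3\eta)N .
\]
The expected number of points left over is thus at most $3\eta n+m$.

Finally, break up every block whose first point is within distance $ms'\|h\|_2$ of the boundary of the cube. This frees $o(n)$ points in expectation. The remaining blocks do not wrap around the torus, so \eqref{eq:block} holds for their distances in the cube.

\smallskip\noindent\emph{Step 3: joining the blocks.}
A \emph{piece} is a remaining block or a single point outside these blocks. The number $P$ of pieces satisfies $P\ge n/(m+1)$ and, for large $n$,
\[
\E P\le N+3\eta n+o(n)\le2n/m .
\]
Take a tour through the first points of the pieces as in \eqref{eq:few}. Let $\tau_n$ visit the pieces in that order, and each block in its own order. Call an edge from one piece to the next a \emph{junction}, and let $J$ be the total length of the junctions. By \eqref{eq:block} and \eqref{eq:nu}, the two ends of a block are at distance at most $s'\sqrt m\|h\|_1$. Therefore
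\[
J\le Ns'\sqrt m\,\|h\|_1+9r_dP^{1-1/d}.
\]

Each term of $D_k(\tau_n)$ spans $k$ consecutive edges of $\tau_n$. If none of them is a junction, the term is at most $s'\nu_k(h)$. There are at most $kP$ other terms, and we bound each by the sum of its $k$ edges. An edge inside a block has length at most $s'\|h\|_1$, and each junction is used $k$ times. Hence
\[
D_k(\tau_n)\le ns'\nu_k(h)+k^2Ps'\|h\|_1+kJ .
\]
Jensen's inequality gives $\E P^{1-1/d}\le n^{1-1/d}\sqrt{2/m}$. Since $ns'=(1+\eps)^2r_dn^{1-1/d}$ and $\|h\|_1\ge1$, we arrive at
\[
\E D_k(\tau_n)\le r_dn^{1-1/d}\Big((1+\eps)^2\nu_k(h)+\frac{25\|h\|_1k^2}{\sqrt m}\Big).
\]
Recall that $\nu_k(h)\le k\|h\|_2$ and that $r_d/\sigma_d\to1$. Taking $\eps$ small, $m$ large and then $d$ large proves \eqref{eq:upper}.

\subsection{Rare visits}

\subsubsection{Lower bound}

We bound the cost below by a positive combination of the pairwise distances within windows of consecutive points. Each window is then compared with a ball, by means of a classical rearrangement inequality.

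\begin{lemma}\label{lem:riesz}
If $f:\R^d\to[0,c]$ has compact support and integral $g$, then
\[
\iint|x-y|f(x)f(y)\,dx\,dy\ge\mu_dr_dc^{-1/d}g^{2+1/d}.
\]
\end{lemma}

\begin{proof}
Equality holds for $f_0=c\mathbf 1_{\mathcal B}$, where $\mathcal B$ is the centred ball of volume $g/c$. Since $|z|=\int_0^\infty(1-\mathbf 1_{\{|z|<u\}})\,du$, it suffices to show that $f_0$ maximizes $\iint\mathbf 1_{\{|x-y|<u\}}f(x)f(y)\,dx\,dy$ for every $u$. By Riesz's inequality \cite[Theorem~3.7]{LL}, this integral does not decrease when $f$ is replaced by its symmetric decreasing rearrangement $f^*$. A convolution of symmetric decreasing functions is symmetric decreasing. The bathtub principle \cite[Theorem~1.14]{LL} therefore lets us replace first one factor $f^*$, and then the other, by $f_0$.
\end{proof}

For a tour $\tau$ and $2\le\ell\le n$, let $W_{i,\ell}$ be the sum of the distances between all unordered pairs in the window $x_i,\ldots,x_{i+\ell-1}$. We have
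\[
\sum_{i=0}^{n-1}W_{i,\ell}=\sum_{k<\ell}(\ell-k)D_k(\tau),
\qquad p^2\sum_{\ell>k}(\ell-k)q^{\ell-2}=q^{k-1}.
\]
By \eqref{eq:jaillet}, it follows that
\begin{equation}\label{eq:windows}
A_p(\tau)\ge p^4\sum_{\ell=2}^nq^{\ell-2}\sum_{i=0}^{n-1}W_{i,\ell}.
\end{equation}

Fix $\eps\in(0,1)$. Dilate the cube by $n^{1/d}$, and cut it into equal cubic cells whose volume $v_n$ lies in $[v,2v]$. Here $v$ is a large constant that depends on $\eps$. The cells have diameter at most a constant $\Delta=\Delta(d,\eps)$. Call a sample point \emph{good} if its cell contains at most $(1+\eps)v_n$ sample points, and let $F$ be the proportion of good points. Chebyshev's inequality gives $\E F\ge1-\eps$ if $v$ is large enough.

Suppose that the $i$-th window of length $\ell$ contains $g_i$ good points. Spread a unit mass uniformly over the cell of each of them. The resulting density is at most $1+\eps$, and each distance changes by at most $2\Delta$. By Lemma~\ref{lem:riesz},
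\[
2n^{1/d}W_{i,\ell}\ge\mu_dr_d(1+\eps)^{-1/d}g_i^{2+1/d}-2\Delta\ell^2 .
\]
Each point lies in exactly $\ell$ windows, so $\frac1n\sum_ig_i=\ell F$ whatever the tour. Apply Jensen's inequality to the average over $i$ and then to the expectation. Letting $n\to\infty$ in \eqref{eq:windows}, we obtain
\[
p^{1-1/d}\alpha_d(p)\ge\frac{p^4}2\sum_{\ell\ge2}q^{\ell-2}\Big(\mu_dr_d\frac{(1-\eps)^{2+1/d}}{(1+\eps)^{1/d}}\,\ell^{2+1/d}-2\Delta\ell^2\Big).
\]
For $a>0$ we have $\sum_\ell q^{\ell-2}\ell^a\sim\Gamma(a+1)p^{-a-1}$ as $p\to0$. The term containing $\Delta$ thus contributes $O(p)=o(p^{1-1/d})$. Letting $p\to0$ and then $\eps\to0$ gives the lower bound in \eqref{eq:small}.

\subsubsection{Upper bound}

We group the points around random centres, as in random quantization \cite{Zador} and in the sampling algorithm of \cite{ST}. Fix $p$, and take $N=\lceil pn/d^2\rceil$ further independent uniform points as centres. Order their Voronoi cells along a tour of the centres that satisfies \eqref{eq:few}, and order the sample points within each cell by their indices.

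Let $R_i$ be the distance from $X_i$ to the nearest centre, and let $R^2=\E R_1^2$. The probability that $N^{1/d}R_1>u$ tends to $\exp(-\omega_du^d)$, and is at most $\exp(-c_du^d)$ for some $c_d>0$. By dominated convergence,
\begin{equation}\label{eq:R}
N^{2/d}R^2\longrightarrow\Gamma(1+2/d)\,r_d^2\le r_d^2 .
\end{equation}

Condition on the centres, on the cell of each point and on the set of active indices. The order is then determined, and the points are independent and uniform in their cells. Two points $X_i,X_j$ of one cell are conditionally independent with the same law, so the conditional mean of $|X_i-X_j|^2$ is at most that of $R_i^2+R_j^2$.

Consider first the edges between consecutive active points of a cell. Each active point lies on at most two of them, so their squared lengths have expected sum at most $2pnR^2$. Their expected number is at most $pn$. By the Cauchy--Schwarz inequality, their expected total length is at most $\sqrt2\,pnR$.

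Every other edge goes from the last active point of a cell to the first active point of the next cell that has one. Route these edges through the centres. The first points number at most $N$, so the sum of their $R_i$ has expectation at most $\sqrt{Npn}\,R$. The same holds for the last points. Altogether,
\[
\E A_p(\cX_n)\le\sqrt2\,pnR+2\sqrt{Npn}\,R+9r_dN^{1-1/d}.
\]
Divide by $(pn)^{1-1/d}$ and use \eqref{eq:R}. This bounds $\alpha_d(p)$ by the right-hand side of \eqref{eq:small}, for every $p$.

For the last statement of Theorem~\ref{thm:small}, let $Z$ be the squared distance between two independent uniform points of the unit ball. Then $\E Z=2d/(d+2)$ and $\E Z^2\le4+4/d$. H\"older's inequality gives
\[
\mu_d\ge(\E Z)^{3/2}(\E Z^2)^{-1/2}\ge\sqrt2-O(1/d).
\]
Both sides of \eqref{eq:small} are therefore $\sqrt2\,\sigma_d(1+O(\frac{\log d}d))$.

\subsection{The variational formula}

We now prove Theorem~\ref{thm:main}. Fix $p\in(0,1]$, let $w_k=pq^{k-1}$, and let $w^{(K)}=(w_1,\ldots,w_K)$. By \eqref{eq:jaillet},
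\[
\frac{A_p(\tau)}{(pn)^{1-1/d}}=\frac{p^{1/d}}{n^{1-1/d}}\sum_{k<n}w_kD_k(\tau).
\]
Thus \eqref{eq:lower} gives $\liminf_d\alpha_d(p)/\sigma_d\ge\Phi(w^{(K)})$ for every $K$. Since $\nu_k\le k\nu_1$,
\[
\Phi(w^{(K)})\le\rho(p)\le\Phi(w^{(K)})\Big(1+\frac1p\sum_{k>K}kw_k\Big),
\]
so $\Phi(w^{(K)})\to\rho(p)$ as $K\to\infty$. In the other direction, \eqref{eq:upper} gives
\[
\limsup_{d\to\infty}\frac{\alpha_d(p)}{\sigma_d}\le\sum_kw_k\nu_k(h)+\delta\sum_kk^2w_k
\]
for every finitely supported $h\in\cH$ and every $\delta>0$. Hence $\alpha_d(p)/\sigma_d\to\rho(p)$. Theorem~\ref{thm:small} gives the same conclusion at $p=0$.

The functions $\alpha_d/\sigma_d$ are monotone on $[0,1]$ by Proposition~\ref{prop:limit}, and their pointwise limit is continuous by Proposition~\ref{prop:rho}. The convergence is therefore uniform. \qed

\appendix

\section{Estimates on the variational problem}\label{app}

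We prove Proposition~\ref{prop:rho}. Let $w_k=pq^{k-1}$. For $h\in\cH$, put $g_j=\sum_{i\le j}h_i$, so that $h_{j,k}=g_j-g_{j-k}$. Clearly $\rho(1)=\inf_{h\in\cH}\|h\|_2=1$.

\subsection{Upper bound}

Take $h_0=1$, $h_1=-q$ and $h_i=0$ otherwise. Then $g_j=p$ for $j\ge1$, and $\nu_k(h)^2=1+q^2+(k-1)p^2$. Since $\sum_k(k-1)w_k=q/p$, Jensen's inequality gives
\[
\rho(p)\le\sum_kw_k\sqrt{1+q^2+(k-1)p^2}\le\sqrt{2-p}.
\]
For $p=1/2$, the middle expression is $\sum_k2^{-k}\sqrt{1+k/4}=1.217\ldots$

\subsection{Lower bound}

Keeping only the terms $0\le j\le k$ in the definition of $\nu_k$, we have
\[
\nu_k(h)\ge\big|(1,g_1,\ldots,g_{k-1},1-g_k)\big| .
\]
Let $(u_j)_{j\ge1}$ be a finitely supported sequence such that $a_k:=1-q^2u_k^2-p^2\sum_{j<k}u_j^2$ is non-negative for all $k$. Taking the scalar product with the unit vector $(\sqrt{a_k},pu_1,\ldots,pu_{k-1},qu_k)$ gives
\[
\nu_k(h)\ge\sqrt{a_k}+p\sum_{j<k}u_jg_j+qu_k(1-g_k).
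\]
Multiply by $w_k$ and sum over $k$. The coefficient of $g_j$ is $pu_jq^j-qu_jw_j=0$, so
\begin{equation}\label{eq:dual}
\rho(p)\ge\sum_{k\ge1}w_k\big(qu_k+\sqrt{a_k}\big).
\end{equation}
We use three choices of $u$.
\begin{itemize}
\item Let $u_1>0$ be small and the other terms be zero. Then \eqref{eq:dual} reads $\rho(p)\ge1+pqu_1-O(u_1^2)$, so $\rho(p)>1$ for $0<p<1$.
\item For $p=1/2$, let $u_j=(9-j)/10$ for $j\le8$, and $u_j=0$ afterwards. Then \eqref{eq:dual} gives $\rho(1/2)>1.2108$.
\item Let $u_j=2^{-1/2}$ for $j\le J=\lfloor p^{-3/2}\rfloor$, and $u_j=0$ afterwards. Then $a_k\ge(1-\sqrt p)/2$, and
\[
\rho(p)\ge(1-q^J)\,\frac{q+\sqrt{1-\sqrt p}}{\sqrt2}\longrightarrow\sqrt2\qquad\text{as }p\to0 .
\]
\end{itemize}

\subsection{Continuity}

The last estimate and the bound $\rho(p)\le\sqrt{2-p}$ show that $\rho$ is continuous at $0$. For $p>0$, the infimum in \eqref{eq:rho} may be restricted to $\|h\|_2\le2/p$, because the term $k=1$ equals $p\|h\|_2$. By \eqref{eq:nu}, for $p,p'\in(0,1]$,
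\[
|\rho(p)-\rho(p')|\le\frac2{\min(p,p')}\sum_{k\ge1}k\,\big|p(1-p)^{k-1}-p'(1-p')^{k-1}\big| ,
\]
and the right-hand side tends to $0$ as $p'\to p$. \qed

\end{document}
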